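\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hs}{\mathcal{H}^{s}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Universality of Lipschitz equivalence]{Lipschitz equivalence of self-similar sets with overlaps is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that classifying self-similar sets up to Lipschitz equivalence is as hard as classifying all compact metric spaces. Fix the contraction ratios, and consider the totally disconnected self-similar sets with these ratios that satisfy the open set condition. Xi and Xiong showed that they form finitely many Lipschitz classes if the ratios are commensurable. We show that for every non-commensurable choice of at least three ratios, Lipschitz equivalence of compact metric spaces is Borel reducible to Lipschitz equivalence of these sets. Hence no countable algebraic structure, assigned in a Borel way, is a complete invariant. The same holds for an explicit one-parameter family on the real line whose pieces overlap in a single point, and for sets with equal ratios if total disconnectedness is dropped.
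\end{abstract}

\maketitle

\section{Introduction}

Let $S_{0},\dots ,S_{n-1}$, $n\geq 2$, be contracting similitudes of $\R^{d}$ with ratio vector $\mathbf{r}=(r_{0},\dots ,r_{n-1})$. The self-similar set they generate is the unique nonempty compact set $E$ with $E=\bigcup_{i}S_{i}(E)$ \cite{H}. It is \textbf{dust-like} if the pieces $S_{i}(E)$ are pairwise disjoint. The open set condition (\textbf{OSC}) asks only for a nonempty bounded open set $O$ whose images $S_{i}(O)$ are disjoint subsets of $O$. It allows the pieces to overlap, and it still gives
\begin{equation}\label{dim}
\dim _{H}E=s,\quad \text{where }\sum\nolimits_{i}r_{i}^{s}=1.
\end{equation}
The vector $\mathbf{r}$ is \textbf{commensurable} if $\log r_{i}/\log r_{j}\in \mathbb{Q}$ for all $i,j$. We write $\mathcal{T}(\mathbf{r})$ for the class of totally disconnected self-similar sets, in Euclidean spaces of any dimension, that have ratio vector $\mathbf{r}$ and satisfy the \textbf{OSC}.

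Metric spaces $X$ and $Y$ are Lipschitz equivalent, written $X\simeq Y$, if some bijection between them is Lipschitz and has a Lipschitz inverse. Since the work of Cooper and Pignataro \cite{CP}, Falconer and Marsh \cite{FM} and David and Semmes \cite{DS}, a main aim of the subject has been to find algebraic invariants that decide whether two self-similar sets are Lipschitz equivalent. See \cite{RRW,RZ} for dust-like sets and \cite{Survey} for a survey. For sets with overlaps, the results closest to ours are the following.

(1) Rao, Ruan and Xi \cite{RRX} solved the $\{1,3,5\}$-$\{1,4,5\}$ problem of David and Semmes: a set whose pieces touch can be equivalent to a dust-like set. For touching sets on the line with unequal ratios, Xi and Ruan \cite{XR} and Ruan, Wang and Xi \cite{RWX} showed that equivalence to the dust-like set with the same ratios forces the two outer ratios to be commensurable.

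(2) Jiang, Wang and Xi \cite{JWX} considered a class of sets generated by $n$ maps of one ratio with $m$ exact overlaps. They proved that if such a set is equivalent to a dust-like set, then all the ratios involved are commensurable and $x^{2k}-nx^{k}+m$ is reducible for some $k\geq 2$.

(3) Xi and Xiong \cite{XX} classified $\mathcal{T}(\mathbf{r})$ for every commensurable $\mathbf{r}$. The Lipschitz classes are distinguished by ideal classes of the ring $\mathbb{Z}[r_{0}^{s},\dots ,r_{n-1}^{s}]$, and there are finitely many of them. They also showed that there can be infinitely many classes when the ratios are not commensurable.

This leaves the question of what replaces the ideal class in the non-commensurable case. We show that nothing of that kind can. Call a class $\mathcal{C}$ of self-similar sets \textbf{universal} if there is a Borel map $X\mapsto E(X)$ from the compact metric spaces to $\mathcal{C}$ such that
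\begin{equation*}
X\simeq Y\quad \Longleftrightarrow \quad E(X)\simeq E(Y).
\end{equation*}
Here compact metric spaces are coded, as usual, by the compact subsets of the Urysohn space, and a self-similar set is coded by its similitudes. Universality will follow from a complete classification of certain families. A \textbf{counting family} is a family $\{E^{\varepsilon }:\varepsilon \in \{0,1\}^{\N}\}$ of self-similar sets whose similitudes depend continuously on $\varepsilon $ and which satisfies
\begin{equation}\label{count}
E^{\varepsilon }\simeq E^{\varepsilon ^{\prime }}\quad \Longleftrightarrow \quad \sup_{k}\Big|\sum_{i=1}^{k}(\varepsilon _{i}-\varepsilon _{i}^{\prime })\Big|<\infty .
\end{equation}

Our main result is the following.

\begin{theorem}\label{T:1}
Suppose that $n\geq 3$ and that $\mathbf{r}\in (0,1)^{n}$ is not commensurable. Then $\mathcal{T}(\mathbf{r})$ contains a counting family and is universal.
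\end{theorem}

If $n=2$, every set in $\mathcal{T}(\mathbf{r})$ is dust-like, because a self-similar set with two intersecting pieces is connected \cite{Hata}; so there is only one Lipschitz class. Together with (3), this gives a dichotomy for every ratio vector: \emph{either $\mathcal{T}(\mathbf{r})$ has finitely many Lipschitz classes, or it is universal.}

In Theorem \ref{T:1} the ambient dimension depends on $\mathbf{r}$. The phenomenon already occurs on the line, with rational ratios and one free parameter.

\begin{theorem}\label{T:2}
For $t\in \R$ let $K_{t}\subset \R$ be the self-similar set
\begin{equation*}
K_{t}=\frac{K_{t}}{100}\cup \Big(\frac{K_{t}}{100}+1\Big)\cup \Big(\frac{K_{t}}{1000}+t\Big)\cup \Big(\frac{K_{t}}{99}+2\Big)\cup \Big(\frac{K_{t}}{101}+3\Big).
\end{equation*}
There is a continuous map $\varepsilon \mapsto t(\varepsilon )$ such that $\{K_{t(\varepsilon )}\}$ is a counting family, and this family is universal. Each $K_{t(\varepsilon )}$ is totally disconnected and satisfies the \textbf{OSC}, and exactly one point belongs to more than one of its five pieces.
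\end{theorem}

Total disconnectedness is as essential as commensurability in the theorem of Xi and Xiong.

\begin{theorem}\label{T:3}
The class of self-similar sets that satisfy the \textbf{OSC} and are generated by twelve similitudes of ratio $1/3$ contains a counting family and is universal.
\end{theorem}

\begin{corollary}\label{C:1}
In each of these three families, Lipschitz equivalence is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. In particular, no Borel assignment of a sequence of real numbers, or of a countable group, ring, module or graph up to isomorphism, is a complete Lipschitz invariant.
\end{corollary}

\begin{example}
The class $\mathcal{T}(\frac{1}{4},\frac{1}{4},\frac{1}{8})$ has finitely many Lipschitz classes, while $\mathcal{T}(\frac{1}{4},\frac{1}{4},\frac{1}{7})$ is universal. The latter has continuum many classes, since by \eqref{count} sequences with different frequencies of the digit $1$ give inequivalent sets.
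\end{example}

The step from \eqref{count} to universality rests on Rosendal's determination of the Borel complexity of Lipschitz equivalence of compact metric spaces \cite{Ros}. Hevessy and Vejnar \cite{HV} found the same complexity for arbitrary closed subsets of an interval under bi-Lipschitz homeomorphisms. Our sets, in contrast, are given by finitely many similitudes, and the members of a family differ only in one translation vector. We do not settle the Falconer--Marsh problem for dust-like sets, nor the case of totally disconnected sets with equal ratios that fail the \textbf{OSC}.

\medskip

In Section 2 we show that the ratios of the small copies near a point are a Lipschitz invariant, up to a finite set of factors. The tools are the measure argument of \cite{CP,FM} and the finiteness theorem for unit equations. In Section 3 we use this invariant to classify sets in which two pieces meet at one point. In Section 4 we construct such sets and prove the theorems.

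\section{Lipschitz Invariance of Ratios}

Let $I=\{0,\dots ,n-1\}$ and $\Sigma =I^{\N}$, where $\N=\{1,2,\dots \}$. Let $I^{\ast }$ be the set of finite words, including the empty word. For $w=w_{1}\cdots w_{k}$ put $S_{w}=S_{w_{1}}\circ \cdots \circ S_{w_{k}}$, $r_{w}=r_{w_{1}}\cdots r_{w_{k}}$ and $E_{w}=S_{w}(E)$. The prefix of $\omega \in \Sigma $ of length $k$ is $\omega |k$, and $\pi :\Sigma \rightarrow E$ is the coding map. We call $\omega $ an address of $\pi \omega $. The least and greatest ratios are $\rmin$ and $\rmax$, the diameter of $E$ is $|E|$, and balls are closed. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ that does not depend on the points, words or scales considered, and $a\asymp b$ if $a\lesssim b\lesssim a$.

For $U,V\subset (0,\infty )$ we write $U\preceq V$ if $U\subset Q\cdot V$ for some \emph{finite} set $Q\subset (0,\infty )$. We write $U\approx V$ if $U\preceq V\preceq U$. For $z\in E$ and $\omega \in \Sigma $ define
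\begin{equation*}
W_{E}(z)=\{r_{w}:w\in I^{\ast },\ \dist(z,E_{w})\leq r_{w}\},\qquad R(\omega )=\{r_{\omega |k}:k\geq 0\}.
\end{equation*}
For every $K\geq 1$ we have
\begin{equation}\label{WK}
\{r_{w}:\dist(z,E_{w})\leq Kr_{w}\}\approx W_{E}(z).
\end{equation}
To see this, choose $m$ with $K\rmax^{m}\leq 1$ and delete the last $m$ letters of $w$, or all of them if $w$ is shorter.

\begin{proposition}\label{P:1}
Let $E$ and $F$ be totally disconnected self-similar sets satisfying the \textbf{OSC}, and suppose $E\simeq F$. Then there are nonempty clopen sets $A\subset E$ and $B\subset F$ and a bi-Lipschitz bijection $h:A\rightarrow B$ such that
\begin{equation*}
W_{E}(z)\approx W_{F}(h(z))\quad \text{for all }z\in A.
\end{equation*}
\end{proposition}

For $0<\delta <1$ let $\Lambda (\delta )$ be the set of words $w$ with $r_{w}\leq \delta $ that have no proper prefix with this property. We use the following facts from \cite{H,Sch}, where $s$ is defined by $\sum_{i}r_{i}^{s}=1$. The \textbf{OSC} holds if and only if $\Hs(E)>0$. When it holds,
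\begin{itemize}
\item $\Hs(E)<\infty $, and $\Hs(E_{u}\cap E_{v})=0$ if neither of $u,v$ is a prefix of the other;
\item for fixed $K$, a ball of radius $K\delta $ meets $E_{w}$ for only a bounded number of $w\in \Lambda (\delta )$;
\item the open set $O$ can be chosen to meet $E$, and $E\subset \overline{O}$.
\end{itemize}
We denote the similitudes and ratios of $F$ by $S_{v}^{\prime }$ and $r_{v}^{\prime }$. By \eqref{dim}, $E$ and $F$ have the same $s$.

Call $A\subset E$ \emph{$\delta $-isolated} if $|z-z^{\prime }|\geq \delta $ for all $z\in A$ and $z^{\prime }\in E\setminus A$. A set is clopen exactly when it is $\delta $-isolated for some $\delta >0$. If $\delta ^{\prime }|E|<\delta $, a $\delta $-isolated set is the union of those $E_{w}$, $w\in \Lambda (\delta ^{\prime })$, that meet it. So for each $\delta $ there are only finitely many $\delta $-isolated sets.

The first lemma is the well-known uniform disconnectedness of $E$.

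\begin{lemma}\label{l:ud}
There is $c>0$ such that for all $z\in E$ and $0<\delta <1$, some $c\delta $-isolated set $A$ satisfies $z\in A\subset B(z,\delta )$.
\end{lemma}

\begin{proof}
The points that can be reached from $z$ by chains in $E$ with steps shorter than $c\delta $ form a $c\delta $-isolated set. So if the lemma fails, there are $z_{k}$, $\delta _{k}$ and chains with steps shorter than $\delta _{k}/k$ that start at $z_{k}$ and leave $B(z_{k},\delta _{k})$. Stop each chain when it first leaves this ball. It is then covered by a bounded number of sets $E_{w}$, $w\in \Lambda (\delta _{k})$. Apply the map $z\mapsto (z-z_{k})/\delta _{k}$ and pass to a subsequence. The chains converge in the Hausdorff metric to a nondegenerate continuum that lies in finitely many similar copies of $E$. This is impossible, since a finite union of compact totally disconnected sets is totally disconnected.
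\end{proof}

A bi-Lipschitz map between dust-like sets multiplies $\Hs$ by a constant on some small copy; see \cite{CP} and \cite[Section 2]{Survey}, and \cite{JWX} for a graph-directed version. The proofs use the finiteness of a set of measure ratios, which is not available here. We keep their maximum principle and pass to a limit of rescaled maps, in the manner of \cite{DS}.

\begin{lemma}\label{l:linear}
There are nonempty clopen sets $A\subset E$ and $B\subset F$, a bi-Lipschitz bijection $h:A\rightarrow B$ and $\kappa >0$ such that $\Hs(h(A^{\prime }))=\kappa \Hs(A^{\prime })$ for all clopen $A^{\prime }\subset A$.
\end{lemma}

\begin{proof}
Take an open set $O$ for $E$ that meets $E$, and a nonempty clopen subset $A_{0}$ of $E$ contained in $O$. If $u\neq w$ are words of equal length, then $E_{u}\subset \overline{S_{u}(O)}$ misses $S_{w}(O)$. Hence $E\cap S_{w}(O)\subset E_{w}$. It follows that for each clopen $A^{\prime }\subset A_{0}$ there is $c>0$ such that
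\begin{equation}\label{iso}
S_{w}(A^{\prime })\text{ is }cr_{w}\text{-isolated in }E\text{ for every }w\in I^{\ast }.
\end{equation}
Choose a nonempty clopen set $B\subset F$ with the same property as $A_{0}$.

Let $f:E\rightarrow F$ be a bi-Lipschitz bijection and put $g(w)=\Hs(f(E_{w}))/\Hs(E_{w})$. Then $g^{\ast }=\sup_{w}g(w)$ is positive and finite, and $g(w)=\sum_{|u|=m}r_{u}^{s}g(wu)$ for each $m$. Choose words $w_{k}$ with $g(w_{k})\rightarrow g^{\ast }$. For each fixed $u$,
\begin{equation*}
0\leq g^{\ast }-g(w_{k}u)\leq r_{u}^{-s}(g^{\ast }-g(w_{k}))\rightarrow 0.
\end{equation*}
Therefore
\begin{equation}\label{lim}
r_{w_{k}}^{-s}\,\Hs(fS_{w_{k}}(A^{\prime }))\rightarrow g^{\ast }\Hs(A^{\prime })\quad \text{for every clopen }A^{\prime }\subset E.
\end{equation}

By \eqref{iso}, the set $fS_{w_{k}}(A_{0})$ is $c_{1}r_{w_{k}}$-isolated in $F$, with $c_{1}$ independent of $k$. So it contains a copy $F_{v_{k}}$ with $r_{v_{k}}^{\prime }\asymp r_{w_{k}}$. The maps
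\begin{equation*}
\psi _{k}=S_{w_{k}}^{-1}\circ f^{-1}\circ S_{v_{k}}^{\prime }:B\rightarrow E
\end{equation*}
are uniformly bi-Lipschitz. Along a subsequence they converge uniformly to a bi-Lipschitz map $\psi $, and $r_{v_{k}}^{\prime }/r_{w_{k}}\rightarrow \theta >0$.

Let $B^{\prime }\subset B$ be clopen and nonempty. By the analogue of \eqref{iso} for $F$, the sets $\psi _{k}(B^{\prime })$ are $c_{2}$-isolated in $E$, with $c_{2}$ independent of $k$. They thus range over a finite family of compact sets. Since they converge to $\psi (B^{\prime })$, they equal $\psi (B^{\prime })$ for large $k$. So $\psi (B^{\prime })$ is clopen, and $S_{v_{k}}^{\prime }(B^{\prime })=fS_{w_{k}}(\psi (B^{\prime }))$ for large $k$. Now \eqref{lim} gives $\theta ^{s}\Hs(B^{\prime })=g^{\ast }\Hs(\psi (B^{\prime }))$. Take $A=\psi (B)$ and $h=\psi ^{-1}$.
\end{proof}

We also need the finiteness theorem for unit equations \cite[Theorem 1.1]{ESS}: \emph{if $\Gamma $ is a finitely generated subgroup of $\mathbb{C}^{\ast }$ and $a_{1},\dots ,a_{m}\in \mathbb{C}^{\ast }$, then the equation $a_{1}x_{1}+\dots +a_{m}x_{m}=1$ has only finitely many solutions in $\Gamma ^{m}$ for which no nonempty subsum of the left side vanishes.}

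\begin{proof}[Proof of Proposition \ref{P:1}]
Take $h:A\rightarrow B$ from Lemma \ref{l:linear} and fix $z\in A$. By symmetry it is enough to prove $W_{E}(z)\preceq W_{F}(h(z))$. Let $\dist(z,E_{w})\leq r_{w}$. Finitely many words can be ignored, so we may assume that $r_{w}$ is small.

Apply Lemma \ref{l:ud} with $c\delta =(2+|E|)r_{w}$. We get a $(2+|E|)r_{w}$-isolated set $A^{\prime }$ with $z\in A^{\prime }$ and diameter $\lesssim r_{w}$. It contains $E_{w}$, and it lies in $A$ because $r_{w}$ is small. It is the union of a bounded number of sets $E_{u}$ with $u\in \Lambda (r_{w})$, and $w$ is one of these words $u$.

Since $B$ is clopen, $h(A^{\prime })$ is $c_{3}r_{w}$-isolated in $F$ for a constant $c_{3}>0$. It contains $h(z)$ and has diameter $\lesssim r_{w}$. So it is the union of a bounded number of sets $F_{v}$ with $r_{v}^{\prime }\asymp r_{w}$, where no word $v$ is a prefix of another. Each of them satisfies
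\begin{equation}\label{near}
\dist(h(z),F_{v})\leq Kr_{v}^{\prime }
\end{equation}
for a constant $K$. Lemma \ref{l:linear} gives
\begin{equation*}
\kappa ^{\prime }\sum\nolimits_{v}(r_{v}^{\prime })^{s}-\sum\nolimits_{u}r_{u}^{s}=0,\quad \text{where }\kappa ^{\prime }=\frac{\Hs(F)}{\kappa \Hs(E)}.
\end{equation*}
Split the left side into minimal vanishing subsums, and take the one that contains the term $-r_{w}^{s}$. It must contain a positive term $\kappa ^{\prime }(r_{v}^{\prime })^{s}$. Dividing this subsum by $r_{w}^{s}$, we obtain a solution without vanishing subsums of an equation $\sum_{i}a_{i}x_{i}=1$. Here $a_{i}\in \{-1,\kappa ^{\prime }\}$, the number of unknowns is bounded, and the $x_{i}$ lie in the group generated by the $s$-th powers of the ratios of $E$ and $F$. One of the $x_{i}$ is $(r_{v}^{\prime }/r_{w})^{s}$. Hence $r_{w}/r_{v}^{\prime }$ lies in a finite set that does not depend on $w$. By \eqref{near} and \eqref{WK}, this proves the proposition.
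\end{proof}

As a first consequence, we extend the necessary condition of \cite{XR,RWX} to all sets in $\mathcal{T}(\mathbf{r})$.

\begin{corollary}\label{C:2}
If $E\in \mathcal{T}(\mathbf{r})$ is Lipschitz equivalent to a dust-like self-similar set, then $R(\omega )\approx R(\omega ^{\prime })$ whenever $\omega $ and $\omega ^{\prime }$ are addresses of the same point.
\end{corollary}

\begin{proof}
Apply Proposition \ref{P:1} with $F$ dust-like, and choose $w$ with $E_{w}\subset A$. Put $z=\pi (w\omega )$, and let $R^{\prime }$ be the set of ratios $r_{v}^{\prime }$ of the prefixes of the address of $h(z)$. Since $F$ is dust-like, $W_{F}(h(z))\approx R^{\prime }$. Hence $R(\omega )\preceq W_{E}(z)\preceq R^{\prime }$, say $R(\omega )\subset Q\cdot R^{\prime }$. Given $b\in R^{\prime }$, choose $a\in R(\omega )$ with $a\asymp b$, and write $a=qb^{\prime }$ with $q\in Q$ and $b^{\prime }\in R^{\prime }$. The prefixes that give $b$ and $b^{\prime }$ differ in length by a bounded amount, so $b/a$ lies in a finite set. Thus $R(\omega )\approx R^{\prime }$, and likewise $R(\omega ^{\prime })\approx R^{\prime }$.
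\end{proof}

\section{Self-similar Sets with One Contact}

From now on $n\geq 3$. We give $\Sigma $ the metric $\rho (\omega ,\omega ^{\prime })=r_{\omega \wedge \omega ^{\prime }}$, where $\omega \wedge \omega ^{\prime }$ is the longest common prefix of $\omega \neq \omega ^{\prime }$. The map $\pi $ is Lipschitz for $\rho $. Fix an integer $L\geq 1$. For $x\in (I\setminus \{0\})^{\N}$ put
\begin{equation*}
\xi =1\,0^{L}x,\qquad \eta =2\,0^{\infty }.
\end{equation*}
Below, $(\zeta ,\zeta ^{\prime })$ always stands for one of the pairs $(\xi ,\eta )$ and $(\eta ,\xi )$. We say that $E$ \textbf{has contact} $x$ if $\pi \xi =\pi \eta $ and there is $C_{0}\geq 1$ such that
\begin{equation}\label{contact}
\min_{(\zeta ,\zeta ^{\prime })}\big(\rho (\omega ,\zeta )+\rho (\omega ^{\prime },\zeta ^{\prime })\big)\leq C_{0}|\pi \omega -\pi \omega ^{\prime }|\quad \text{whenever }\omega _{1}\neq \omega _{1}^{\prime }.
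\end{equation}
The pieces $E_{i}$ are then pairwise disjoint, except that $E_{1}\cap E_{2}=\{\pi \xi \}$.

For $J\subset I\setminus \{0\}$, we call $x\in J^{\N}$ \emph{$J$-regular} if every sufficiently long subword of $x$ contains every letter of $J$. We call $x$ \emph{divergent} if $R(x)\cap Q\cdot R(0^{\infty })$ is finite for every finite set $Q$. We write $x\sim y$ if, for each letter, the numbers of its occurrences in $x|k$ and in $y|k$ differ by an amount that is bounded in $k$.

\begin{proposition}\label{P:2}
Let $E^{x}$ and $E^{y}$ have the same ratio vector $\mathbf{r}$, and contacts $x$ and $y$ for the same $L$. Then $E^{x},E^{y}\in \mathcal{T}(\mathbf{r})$. Suppose moreover that $x$ and $y$ are $J$-regular, that the ratios $r_{j}$, $j\in J$, are multiplicatively independent, and that $x$ is divergent. Then
\begin{equation*}
E^{x}\simeq E^{y}\quad \Longleftrightarrow \quad x\sim y.
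\end{equation*}
\end{proposition}

We first study one set $E$ with contact $x$. Let $\omega \neq \omega ^{\prime }$ and $w=\omega \wedge \omega ^{\prime }$. Rescaling \eqref{contact}, we find $(\zeta ,\zeta ^{\prime })$ with
\begin{equation}\label{scaled}
\rho (\omega ,w\zeta )+\rho (\omega ^{\prime },w\zeta ^{\prime })\leq C_{0}|\pi \omega -\pi \omega ^{\prime }|.
\end{equation}
Since $\pi $ is Lipschitz and $\pi (w\xi )=\pi (w\eta )$ for all words $w$, it follows that
\begin{equation}\label{metric}
|\pi \omega -\pi \omega ^{\prime }|\asymp \inf_{w\in I^{\ast }}\ \min_{(\zeta ,\zeta ^{\prime })}\big(\rho (\omega ,w\zeta )+\rho (\omega ^{\prime },w\zeta ^{\prime })\big)\quad \text{for all }\omega ,\omega ^{\prime }\in \Sigma .
\end{equation}

Call $j\in \N$ a \emph{descent} of $\omega $ if $\omega _{j}\neq 0$ and $\omega _{j+1}=0$. The only descent of $\xi $ or $\eta $ is $j=1$. Suppose that
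\begin{equation}\label{follow}
\omega |k=(w\zeta )|k\quad \text{with }|w|\leq k-2.
\end{equation}
Then $|w|+1$ is the last descent of $\omega $ that is smaller than $k$. So $w$ and $\zeta $ are determined by $\omega $ and $k$. We put $\omega ^{(k)}=w\zeta ^{\prime }$ if \eqref{follow} has a solution, and $\omega ^{(k)}=\omega $ otherwise. For $\delta >0$, let $k(\omega ,\delta )$ be the least $k\geq 0$ with $r_{\omega |k}\leq C_{0}\delta $.

\begin{lemma}\label{l:ball}
Suppose $|\pi \omega -\pi \omega ^{\prime }|\leq \delta $ and let $k=k(\omega ,\delta )$. Then $\omega ^{\prime }$ is within $\rho $-distance $C_{0}\delta /\rmin$ of $\omega $ or of $\omega ^{(k)}$. Every point of $E$ has either one address, or exactly two addresses of the form $w\xi ,w\eta $. Moreover $E\in \mathcal{T}(\mathbf{r})$.
\end{lemma}

\begin{proof}
We may assume $\omega ^{\prime }\neq \omega $. Let $w=\omega \wedge \omega ^{\prime }$. If $|w|\geq k-1$, then $\rho (\omega ,\omega ^{\prime })\leq C_{0}\delta /\rmin$. If $|w|\leq k-2$, then \eqref{scaled} implies \eqref{follow}, and it gives $\rho (\omega ^{\prime },\omega ^{(k)})\leq C_{0}\delta $. By \eqref{scaled}, two distinct addresses of one point have the form $w\xi ,w\eta $. Either of them determines $w$ through its last descent, so there is no third address.

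The Bernoulli measure with weights $r_{i}^{s}$ gives mass at most $t^{s}$ to a $\rho $-ball of radius $t$. So its image under $\pi $ gives mass $\lesssim \delta ^{s}$ to each ball $B(z,\delta )$, $z\in E$. Thus $\Hs(E)>0$, and the \textbf{OSC} holds.

The piece $E_{0}$ is clopen, and hence so is every $E_{0^{k}}$. Therefore $\pi (0^{\infty })$ lies in no nondegenerate continuum in $E$. Suppose that $E$ contains a nondegenerate continuum $X$. Replacing $X$ by $S_{w}^{-1}(X)$ for a longest word $w$ with $X\subset E_{w}$, we may assume that no piece contains $X$. Then $X\subset E_{1}\cup E_{2}$, and $X\cap E_{2}$ contains $\pi \eta $ and some other point. The set $X\cap E_{2}$ is connected, being the image of $X$ under the continuous map that fixes $E_{2}$ and sends $E_{1}$ to $\pi \eta $. So $S_{2}^{-1}(X\cap E_{2})$ is a nondegenerate continuum through $\pi (0^{\infty })$, a contradiction.
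\end{proof}

Next we recognize the points with two addresses by their sets $W_{E}(z)$. Call $W\subset (0,\infty )$ \emph{narrow} if for each $K\geq 1$ there are a finite set $Q$ and arbitrarily small $\delta >0$ such that
\begin{equation*}
a/b\in Q\quad \text{for all }a,b\in W\cap \lbrack \delta /K,K\delta ].
\end{equation*}
Each $R(\omega )$ is narrow. If $U\preceq V$ and $V$ is narrow, then so is $U$. If $x$ is divergent, then $R(x)\cup R(0^{\infty })$ is not narrow, because for $K=1/\rmin$ and $\delta <1$ the interval $[\delta /K,K\delta ]$ meets both $R(x)$ and $R(0^{\infty })$.

\begin{lemma}\label{l:narrow}
If $z\in E$ has two addresses, then $W_{E}(z)\approx R(x)\cup R(0^{\infty })$. If $z$ has one address, then $W_{E}(z)$ is narrow.
\end{lemma}

\begin{proof}
Let $z=\pi \omega $, and consider a word $u$ with $\dist(z,E_{u})\leq r_{u}$. Some $\omega ^{\prime }$ that begins with $u$ satisfies $|\pi \omega -\pi \omega ^{\prime }|\leq r_{u}$. By Lemma \ref{l:ball}, we can delete a bounded number of letters from the end of $u$ to obtain a word $u^{\prime }$ such that
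\begin{equation}\label{prefix}
u^{\prime }\text{ is a prefix of }\omega \text{ or of }\omega ^{(k)},\quad \text{where }k=k(\omega ,r_{u}).
\end{equation}

Suppose that $\omega $ has finitely many descents, as is the case when $z$ has two addresses. Then $\omega ^{(k)}$ equals a fixed sequence $\omega ^{\ast }$ for large $k$. This is the other address of $z$ if there is one, and it is $\omega $ otherwise. By \eqref{prefix},
\begin{equation*}
R(\omega )\cup R(\omega ^{\ast })\subset W_{E}(z)\preceq R(\omega )\cup R(\omega ^{\ast }).
\end{equation*}
Since $R(w\xi )\approx R(x)$ and $R(w\eta )\approx R(0^{\infty })$, both assertions hold in this case.

Suppose now that $\omega $ has infinitely many descents, and fix $K\geq 1$. For a descent $j$ put $\delta =r_{\omega |j}/(2C_{0}K)$. Let $u$ be as above with $r_{u}\in \lbrack \delta /K,K\delta ]$. Then $r_{\omega |k}\leq C_{0}r_{u}<r_{\omega |j}$, so $k>j$. Hence $\omega ^{(k)}$ begins with $\omega |(j-1)$. By \eqref{prefix}, the words $u^{\prime }$ and $\omega |(j-1)$ are prefixes of one sequence. Their ratios are comparable, so their lengths differ by an amount bounded in terms of $K$. Thus $r_{u}/r_{\omega |(j-1)}$ lies in a finite set that does not depend on $j$. As $j$ can be arbitrarily large, $W_{E}(z)$ is narrow.
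\end{proof}

The last lemma constructs bi-Lipschitz maps. The second choice of $J^{\prime }$ in it is needed only for Theorem \ref{T:3}. We write $\pi ^{x}$ and $\pi ^{y}$ for the coding maps of $E^{x}$ and $E^{y}$.

\begin{lemma}\label{l:perm}
Let $E^{x}$ and $E^{y}$ have the same ratio vector, and $J$-regular contacts $x\sim y$ for the same $L$. Let $J^{\prime }$ be $I\setminus \{0\}$ or $I\setminus \{0,1,2\}$, and assume $J\subset J^{\prime }$. Then there is a bijection $\Phi :\Sigma \rightarrow \Sigma $ with the following properties.
\begin{enumerate}
\item[(a)] $\Phi $ rearranges each maximal block of letters from $J^{\prime }$ by a permutation that depends only on the length of the block. Each letter moves a bounded distance, and the letters outside $J^{\prime }$ stay in place.
\item[(b)] $\rho (\Phi \omega ,\Phi \omega ^{\prime })\asymp \rho (\omega ,\omega ^{\prime })$.
\item[(c)] $|\pi ^{y}\Phi \omega -\pi ^{y}\Phi \omega ^{\prime }|\asymp |\pi ^{x}\omega -\pi ^{x}\omega ^{\prime }|$.
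\end{enumerate}
\end{lemma}

\begin{proof}
If the $m$-th occurrence of a letter in $y$ is at position $i$, let $\tau (i)$ be the position of its $m$-th occurrence in $x$. Then $\tau $ is a permutation of $\N$ and $y_{i}=x_{\tau (i)}$. Since $x$ and $y$ are $J$-regular and $x\sim y$, the number $D=\sup_{i}|\tau (i)-i|$ is finite.

Put $\tau _{\infty }=\tau $. For $\ell \in \N$, choose a permutation $\tau _{\ell }$ of $\{1,\dots ,\ell \}$ with
\begin{equation*}
\tau _{\ell }(\ell )=\ell ,\qquad \tau _{\ell }(i)=\tau (i)\quad \text{for }i<\ell -D.
\end{equation*}
This is possible because $\tau (i)<\ell $ for these $i$. Then $\tau _{\ell }^{-1}(i)=\tau ^{-1}(i)$ for $i<\ell -2D$, and consequently $|\tau _{\ell }(i)-i|\leq 2D$ for all $i$. Let $\Phi $ replace each maximal block $a_{1}a_{2}\cdots $ of letters from $J^{\prime }$, of length $\ell \leq \infty $, by $a_{\tau _{\ell }(1)}a_{\tau _{\ell }(2)}\cdots $. The blocks keep their positions, so $\Phi $ is a bijection, and (a) holds.

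If $\omega $ and $\omega ^{\prime }$ agree in the first $k$ places, then their images under $\Phi $ agree in the first $k-2D-1$ places, and so do their images under $\Phi ^{-1}$. Also $r_{(\Phi \omega )|k}\asymp r_{\omega |k}$, since each letter moves by at most $2D$. This proves (b).

The letters $1$ and $2$ are both in $J^{\prime }$ or both outside it, and the last letter of a finite block does not move. Hence there is a length-preserving bijection $w\mapsto w^{\prime }$ of $I^{\ast }$ such that
\begin{equation*}
\Phi (w\,1\,0^{L}x)=w^{\prime }\,1\,0^{L}y,\qquad \Phi (w\,2\,0^{\infty })=w^{\prime }\,2\,0^{\infty }.
\end{equation*}
Now (c) follows from (b) and \eqref{metric}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:2}]
Both sets lie in $\mathcal{T}(\mathbf{r})$ by Lemma \ref{l:ball}. If $x\sim y$, Lemma \ref{l:perm} with $J^{\prime }=I\setminus \{0\}$ shows that $\pi ^{x}\omega \mapsto \pi ^{y}\Phi \omega $ is a well-defined bi-Lipschitz bijection from $E^{x}$ to $E^{y}$.

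Conversely, suppose $E^{x}\simeq E^{y}$, and take $h:A\rightarrow B$ from Proposition \ref{P:1}. The clopen set $A$ contains a point $z=\pi ^{x}(w\xi )$. By Lemma \ref{l:narrow},
\begin{equation*}
W_{E^{y}}(h(z))\approx W_{E^{x}}(z)\approx R(x)\cup R(0^{\infty }).
\end{equation*}
This set is not narrow, so $h(z)$ has two addresses. Hence $R(x)\preceq R(y)\cup R(0^{\infty })$. As $x$ is divergent, we get $R(x)\preceq R(y)$.

So there is a finite set $Q$ such that for every $k$ some $k^{\prime }$ satisfies $r_{x|k}/r_{y|k^{\prime }}\in Q$. By the independence of the ratios $r_{j}$, $j\in J$, the numbers of occurrences of each letter in $x|k$ and $y|k^{\prime }$ differ by a bounded amount. Summing over the letters shows that $|k-k^{\prime }|$ is bounded too. Therefore $x\sim y$.
\end{proof}

\section{Proof of Theorems}

\subsection{Counting families are universal}

We use two results of descriptive set theory. Let $\mathcal{X}=\prod_{k\geq 1}\{0,\dots ,k\}$, and call $a,b\in \mathcal{X}$ $\ell _{\infty }$-equivalent if $\sup_{k}|a_{k}-b_{k}|<\infty $.

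\begin{itemize}
\item Rosendal \cite{Ros}: every $\sigma $-compact equivalence relation on a Polish space is Borel reducible to $\ell _{\infty }$-equivalence on $\mathcal{X}$, and so is Lipschitz equivalence of compact metric spaces.
\item Kechris and Louveau \cite{KL}: the relation of eventual equality on $(\{0,1\}^{\N})^{\N}$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.
\end{itemize}

\begin{proposition}\label{P:3}
Every counting family is universal and satisfies the conclusion of Corollary \ref{C:1}.
\end{proposition}

\begin{proof}
For $a\in \mathcal{X}$ let $\varepsilon (a)$ be the concatenation, over $k=1,2,\dots $, of the blocks
\begin{equation*}
1^{a_{k}}\,0^{k-a_{k}}\,1^{k-a_{k}}\,0^{a_{k}}.
\end{equation*}
The partial sums of $\varepsilon (a)-\varepsilon (b)$ vanish at the end of each block. Inside the $k$-th block their largest absolute value is $|a_{k}-b_{k}|$. By \eqref{count}, the continuous map $a\mapsto E^{\varepsilon (a)}$ reduces $\ell _{\infty }$-equivalence to Lipschitz equivalence. Rosendal's theorem now gives universality. It also shows that eventual equality, which is $\sigma $-compact, reduces to Lipschitz equivalence in the family. So the theorem of Kechris and Louveau excludes a reduction to an orbit equivalence relation. Equality of real sequences and isomorphism of countable structures are such relations.
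\end{proof}

It remains to construct the three counting families.

\subsection{Existence of contacts}

Attaching one piece to another at a point with a non-periodic address is a known device; see for example \cite{ST}. We need it for arbitrary ratios and with the estimate \eqref{contact}.

\begin{proposition}\label{P:4}
Let $n\geq 3$ and $\mathbf{r}\in (0,1)^{n}$. There are $L$ and $d$ such that for every $x\in (I\setminus \{0\})^{\N}$ some self-similar set $E^{x}\subset \R^{d}$ with ratio vector $\mathbf{r}$ has contact $x$. Only the translation part of $S_{2}$ depends on $x$, and it does so continuously.
\end{proposition}

\begin{proof}
Put $M=n/(1-\rmax)$, and choose $N,L\geq 1$ with
\begin{equation}\label{NL}
M\rmax^{N}+M^{2}r_{0}^{L}\leq \rmin/4.
\end{equation}

\emph{Step 1: the rotations.} Free groups are residually finite. So there is a finite group $G_{0}$ with elements $g_{1},\dots ,g_{n-1}$ such that the products $g_{w}=g_{w_{1}}\cdots g_{w_{k}}$, for words $w$ over $I\setminus \{0\}$ of length $0\leq k\leq N+1$, are all distinct. Let $g_{0}$ generate a cyclic group of order $L+N+1$. In the free product $G_{0}\ast \langle g_{0}\rangle $ consider the finite sets
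\begin{equation*}
\mathcal{B}=\{g_{w}:w\in I^{\ast },\ |w|\leq N\},\qquad X=\bigcup_{j=1}^{L}g_{1}g_{0}^{j}G_{0}\mathcal{B},\qquad Y=g_{2}\langle g_{0}\rangle \mathcal{B}.
\end{equation*}
Distinct words of length at most $N$ give distinct elements of $\mathcal{B}$. The normal form of an element of $X$ begins with the syllable $g_{1}$, because $g_{0}^{j+i}\neq 1$ for $1\leq j\leq L$ and $0\leq i\leq N$. The normal form of an element of $Y$ begins with a syllable $g_{2w}$, where $w$ is a possibly empty word over $I\setminus \{0\}$ with $|w|\leq N$. Hence $X\cap Y=\emptyset $. A free product of finite groups is residually finite, so we can choose a finite quotient $G$ into which $\mathcal{B}\cup X\cup Y$ injects. We keep the same notation in $G$.

We work in $\R^{G}$ with its standard basis $(e_{g})$. Let $e$ be the basis vector of the identity, and let $U_{w}$ be the orthogonal map with $U_{w}e_{g}=e_{g_{w}g}$. We estimate in the $\ell ^{1}$ norm $\Vert \cdot \Vert $. It is preserved by each $U_{w}$ and is equivalent to the Euclidean norm.

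\emph{Step 2: the translations.} Put $\beta _{0}=0$, $\beta _{1}=\beta _{2}=1$, and $\beta _{i}=i$ for $i\geq 3$. For $\Vert v\Vert \leq 1$ define
\begin{equation*}
S_{i}(z)=r_{i}U_{i}z+\beta _{i}e\quad (i\neq 2),\qquad S_{2}(z)=r_{2}U_{2}z+e+v,
\end{equation*}
and let $\pi _{v}$ be the coding map. Then
\begin{equation*}
\Vert \pi _{v}\omega \Vert \leq M,\qquad \Vert \pi _{v}\omega -\pi _{v^{\prime }}\omega \Vert \leq M\Vert v-v^{\prime }\Vert .
\end{equation*}
The condition $\pi _{v}\eta =\pi _{v}\xi $ reads
\begin{equation*}
v=r_{1}r_{0}^{L}\,U_{10^{L}}\,\pi _{v}(x).
\end{equation*}
Since $Mr_{0}^{L}<1$, the right side is a contraction of the unit ball, uniformly in $x$. Its fixed point $v$ depends continuously on $x$, and $\Vert v\Vert \leq Mr_{0}^{L}$. We take this $v$ and write $\pi =\pi _{v}$.

\emph{Step 3: the estimate \eqref{contact}.} The vector
\begin{equation*}
\tilde{\pi}\omega =\sum_{k=0}^{N}r_{\omega |k}\,\beta _{\omega _{k+1}}\,U_{\omega |k}\,e
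\end{equation*}
is supported on $\mathcal{B}$, and $\Vert \pi \omega -\tilde{\pi}\omega \Vert \leq \rmin/4$ by \eqref{NL}. Let $\omega _{1}\neq \omega _{1}^{\prime }$. The coordinates at the identity, at $g_{1}$ and at $g_{2}$ show that
\begin{equation}\label{sep}
\Vert \tilde{\pi}\omega -\tilde{\pi}\omega ^{\prime }\Vert \geq \rmin\quad \text{unless }\{\omega |2,\omega ^{\prime }|2\}=\{10,20\}.
\end{equation}
Outside this exceptional case we get $\Vert \pi \omega -\pi \omega ^{\prime }\Vert \geq \rmin/2$, which is enough for \eqref{contact}.

So let $\omega |2=10$ and $\omega ^{\prime }|2=20$. By continuity we may assume $\omega \neq \xi $ and $\omega ^{\prime }\neq \eta $. Put $u=\omega \wedge \xi $ and $u^{\prime }=\omega ^{\prime }\wedge \eta $. Then
\begin{equation*}
\pi \omega -\pi \omega ^{\prime }=(\pi \omega -\pi \xi )-(\pi \omega ^{\prime }-\pi \eta )=r_{u}U_{u}a-r_{u^{\prime }}U_{u^{\prime }}a^{\prime }.
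\end{equation*}
Here $a$ is the difference of the values of $\pi $ on the tails of $\omega $ and $\xi $ after $u$, and $a^{\prime }$ is defined likewise. No proper tail of $\xi $ or $\eta $ begins with $10$ or $20$. By \eqref{sep}, each of $a,a^{\prime }$ is therefore within $\rmin/2$ of a vector that is supported on $\mathcal{B}$ and has norm at least $\rmin$. The maps $U_{u}$ and $U_{u^{\prime }}$ move these supports into the disjoint sets $X$ and $Y$. Consequently
\begin{equation*}
\Vert \pi \omega -\pi \omega ^{\prime }\Vert \geq \frac{\rmin}{2}(r_{u}+r_{u^{\prime }})=\frac{\rmin}{2}\big(\rho (\omega ,\xi )+\rho (\omega ^{\prime },\eta )\big).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{T:1}}

Relabel the maps so that $r_{1}$ and $r_{2}$ are multiplicatively independent. Then all relations
\begin{equation}\label{rel}
r_{0}^{m}=r_{1}^{i}r_{2}^{j}\quad \text{with integers }m\geq 1,\ i,j\geq 0
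\end{equation}
have the same proportion $i:j$. Exchanging the labels $1$ and $2$ if necessary, we may assume that $i\leq j$ in every such relation.

For $\varepsilon \in \{0,1\}^{\N}$, form $x=x(\varepsilon )$ by replacing each digit $0$ by $11112$ and each digit $1$ by $11122$. This sequence is $\{1,2\}$-regular. It is also divergent. Otherwise there is a number $q$ with $r_{x|k}\in qR(0^{\infty })$ for infinitely many $k$. Taking quotients gives relations \eqref{rel} in which $i$ and $j$ count the letters $1$ and $2$ in arbitrarily long subwords of $x$. But in a long subword we have $i>j$.

The letter $2$ occurs $k+\varepsilon _{1}+\dots +\varepsilon _{k}$ times in $x|5k$. So $x(\varepsilon )\sim x(\varepsilon ^{\prime })$ is equivalent to the right side of \eqref{count}. By Propositions \ref{P:2} and \ref{P:4}, the sets $E^{x(\varepsilon )}$ form a counting family in $\mathcal{T}(\mathbf{r})$. Proposition \ref{P:3} completes the proof. \qed

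\subsection{Proof of Theorem \ref{T:2}}

Label the five maps $0,\dots ,4$ in the order displayed, and take $L=1$ and $J=\{1,3,4\}$. The ratios $1/100$, $1/99$ and $1/101$ of the letters in $J$ are multiplicatively independent.

Define $a_{1}a_{2}\cdots \in \{3,4\}^{\N}$ recursively. With $\theta _{m}=100^{m}r_{a_{1}\cdots a_{m}}$, let $a_{m+1}=3$ if $\theta _{m}\leq 1$ and $a_{m+1}=4$ otherwise. Then $100/101\leq \theta _{m}\leq 100/99$ for all $m$. In particular, the runs of each letter have bounded length.

Given $\varepsilon $, replace each digit $0$ by $1\,1\,\square $ and each digit $1$ by $1\,\square \,\square $, and fill the boxes with $a_{1},a_{2},\dots $ in order. The resulting sequence $x=x(\varepsilon )$ is $J$-regular. It is divergent, because the power of the prime $101$ in the denominator of $r_{x|k}$ tends to infinity. There are $k+\varepsilon _{1}+\dots +\varepsilon _{k}$ boxes in the first $3k$ places, so $x(\varepsilon )\sim x(\varepsilon ^{\prime })$ is again equivalent to the right side of \eqref{count}. For $\xi =10x$ we have
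\begin{equation}\label{phase}
0.99\leq 100^{k}r_{\xi |k}\leq 1.02\quad \text{for all }k.
\end{equation}

The letter $2$ does not occur in $\xi $, so $\pi \xi $ does not depend on $t$. Put $t=t(\varepsilon )=\pi \xi $. This is continuous in $\varepsilon $, and $\pi \eta =S_{2}(0)=\pi \xi $. It remains to check \eqref{contact} for $E=K_{t}$.

We have $1\leq t\leq 1.0004$ and $E\subset \lbrack 0,3.03]$. The sets $E_{0}$, $E_{1}\cup E_{2}$, $E_{3}$ and $E_{4}$ lie in $[b,b+0.031]$ for $b=0,1,2,3$ respectively, and $E_{2}\subset \lbrack 1,1.004]$. So only the case $\omega _{1}=1$, $\omega _{1}^{\prime }=2$ needs an argument. By continuity we may assume $\omega \neq \xi $ and $\omega ^{\prime }\neq \eta $.

Let $\alpha $ and $\alpha ^{\prime }$ be the tails of $\xi $ and $\omega $ after $\omega \wedge \xi $. Then $\alpha _{1}\neq \alpha _{1}^{\prime }$ and $\alpha _{1}\neq 2$. If $(\alpha _{1},\alpha _{1}^{\prime })\neq (1,2)$, then $|\pi \alpha -\pi \alpha ^{\prime }|\in \lbrack 0.6,3.1]$. If $(\alpha _{1},\alpha _{1}^{\prime })=(1,2)$, then $\alpha $ is a tail of $x$, so $\alpha _{2}\neq 0$ and $\pi \alpha \in \lbrack 1.01,1.031]$. In that case $|\pi \alpha -\pi \alpha ^{\prime }|\in \lbrack 0.006,0.031]$. With \eqref{phase} we obtain
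\begin{equation*}
|\pi \omega -t|\asymp \rho (\omega ,\xi ),\qquad |\pi \omega -t|\in \bigcup\nolimits_{k\in \mathbb{Z}}100^{k}[0.5,3.2].
\end{equation*}
On the other hand, $\omega ^{\prime }=2\,0^{m}\omega ^{\prime \prime }$ for some $m\geq 0$ and some $\omega ^{\prime \prime }$ with $\pi \omega ^{\prime \prime }\in \lbrack 1,3.03]$. Hence
\begin{equation*}
|\pi \omega ^{\prime }-t|\asymp \rho (\omega ^{\prime },\eta ),\qquad |\pi \omega ^{\prime }-t|\in \bigcup\nolimits_{k\in \mathbb{Z}}100^{k}[0.1,0.31].
\end{equation*}
The smaller of these two distances is thus at most $0.62$ times the larger. So $|\pi \omega -\pi \omega ^{\prime }|$ is at least one third of the larger, which proves \eqref{contact}. The theorem now follows from Propositions \ref{P:2} and \ref{P:3}. \qed

\subsection{Proof of Theorem \ref{T:3}}

We place snowflake curves, of the kind studied by Rohde \cite{Roh}, over the points of a set with one contact. Their covering numbers take over the role of the ratios.

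\emph{Step 1: the sets.} Take $E^{x}\subset \R^{d}$ from Proposition \ref{P:4} with $n=5$ and all ratios equal to $1/3$. Form $x=x(\varepsilon )$ by replacing each digit $0$ by $334$ and each digit $1$ by $344$. This sequence is $\{3,4\}$-regular, and $x(\varepsilon )\sim x(\varepsilon ^{\prime })$ is equivalent to the right side of \eqref{count}.

For $0\leq i\leq 3$ put $N_{i}=3$ and $T_{i,j}(z)=(z+j)/3$, where $z\in \mathbb{C}$ and $j=0,1,2$. Put $N_{4}=4$, and let $T_{4,0},\dots ,T_{4,3}$ be the orientation-preserving similitudes of the von Koch curve, in their order along the curve. Call $(i,j)$ \emph{allowed} if $i\in \{0,3,4\}$ and $0\leq j<N_{i}$, or if it is $(1,0)$ or $(2,1)$. Let $F^{x}\subset \R^{d}\times \mathbb{C}$ be generated by the twelve similitudes $S_{i}\times T_{i,j}$ with $(i,j)$ allowed.

Let $\Delta $ be the triangle with vertices $0$, $1$ and $\frac{1}{2}+\frac{\sqrt{-3}}{6}$. For fixed $i$ the triangles $T_{i,j}(\Delta )$ lie in $\Delta $. Consecutive ones meet only in a common vertex, and the others are disjoint. So $F^{x}$ satisfies the \textbf{OSC} with the open set $O\times \operatorname{int}\Delta $, where $O$ is an open set for $E^{x}$. Moreover, if $z$ and $z^{\prime }$ lie in two consecutive triangles with common vertex $z^{\ast }$, then
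\begin{equation}\label{angle}
|z-z^{\prime }|\asymp |z-z^{\ast }|+|z^{\ast }-z^{\prime }|.
\end{equation}

For $\omega \in \Sigma $ put $\ell _{k}(\omega )=(N_{\omega _{1}}\cdots N_{\omega _{k}})^{-1}$. Define the curve $\gamma _{\omega }:[0,1]\rightarrow \Delta $ by
\begin{equation*}
\gamma _{\omega }\Big(\sum\nolimits_{k}j_{k}\ell _{k}(\omega )\Big)=\lim_{k\rightarrow \infty }T_{\omega _{1},j_{1}}\circ \cdots \circ T_{\omega _{k},j_{k}}(0),\qquad 0\leq j_{k}<N_{\omega _{k}}.
\end{equation*}
Let $C_{\omega }$ be the set of those sums in which every pair $(\omega _{k},j_{k})$ is allowed. Then
\begin{equation*}
F^{x}=\{(\pi ^{x}\omega ,\gamma _{\omega }(u)):\omega \in \Sigma ,\ u\in C_{\omega }\}.
\end{equation*}
We call the intervals $[m\ell _{k},(m+1)\ell _{k}]\subset \lbrack 0,1]$ the cells of level $k$. Each is mapped by $\gamma _{\omega }$ into a triangle of diameter $3^{-k}$ that depends only on the cell and on $N_{\omega _{1}},\dots ,N_{\omega _{k}}$. Uniformly in $\omega $,
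\begin{equation}\label{arc}
|\gamma _{\omega }(u)-\gamma _{\omega }(u^{\prime })|\asymp 3^{-k}\quad \text{if }\ell _{k+1}(\omega )<|u-u^{\prime }|\leq \ell _{k}(\omega ).
\end{equation}
Indeed, suppose first that $u^{\prime }$ is an endpoint of a cell containing $u$. The smallest such cell has level $k$, and $u$ lies in one of its subcells whose triangle avoids $\gamma _{\omega }(u^{\prime })$. This gives \eqref{arc}. In general, take the smallest cell that contains $u$ and $u^{\prime }$. If they lie in non-consecutive subcells, \eqref{arc} is clear. If they lie in consecutive subcells, apply \eqref{angle} and the first case.

\emph{Step 2: $x\sim y$ implies $F^{x}\simeq F^{y}$.} Take $\Phi $ from Lemma \ref{l:perm} with $J=J^{\prime }=\{3,4\}$. A block of the letters $3,4$ in the places $a+1,\dots ,b$ contributes to the sums in $C_{\omega }$ all multiples of $\ell _{b}$ in $[0,\ell _{a})$. An infinite block starting in place $a+1$ contributes $[0,\ell _{a}]$. Neither set changes when blocks are rearranged, so $C_{\Phi \omega }=C_{\omega }$. Also $\ell _{k}(\Phi \omega )\asymp \ell _{k}(\omega )$, and so \eqref{arc} gives
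\begin{equation}\label{fibre}
|\gamma _{\Phi \omega }(u)-\gamma _{\Phi \omega }(u^{\prime })|\asymp |\gamma _{\omega }(u)-\gamma _{\omega }(u^{\prime })|.
\end{equation}

We claim that $(\pi ^{x}\omega ,\gamma _{\omega }(u))\mapsto (\pi ^{y}\Phi \omega ,\gamma _{\Phi \omega }(u))$ is well defined and Lipschitz. The same argument then applies to its inverse. Take two points $P,P^{\prime }\in F^{x}$ with parameters $(\omega ,u)$ and $(\omega ^{\prime },u^{\prime })$. By Lemma \ref{l:perm}(c) it is enough to prove
\begin{equation}\label{goal}
|\gamma _{\Phi \omega }(u)-\gamma _{\Phi \omega ^{\prime }}(u^{\prime })|\lesssim |P-P^{\prime }|.
\end{equation}
By \eqref{fibre} we may assume $\omega \neq \omega ^{\prime }$. Let $m=|\omega \wedge \omega ^{\prime }|$. We have $|\gamma _{\omega }-\gamma _{\omega ^{\prime }}|\leq 3^{-m}$ everywhere, and $|\gamma _{\Phi \omega }-\gamma _{\Phi \omega ^{\prime }}|\lesssim 3^{-m}$ by Lemma \ref{l:perm}(b). So \eqref{goal} follows from \eqref{fibre} whenever $|P-P^{\prime }|\gtrsim 3^{-m}$. By \eqref{scaled}, this covers all cases except $\{\omega _{m+1},\omega _{m+1}^{\prime }\}=\{1,2\}$.

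In that case $\gamma _{\omega }$ and $\gamma _{\omega ^{\prime }}$ have the same cells and triangles up to level $m+1$. By the choice of the allowed pairs, $u$ and $u^{\prime }$ lie in two distinct cells of level $m+1$. These descend from two distinct subcells of one cell of level at most $m$. If the subcells are not consecutive, then again $|P-P^{\prime }|\gtrsim 3^{-m}$. If they are consecutive, with common endpoint $u^{\ast }$, then \eqref{angle} gives
\begin{equation*}
|P-P^{\prime }|\gtrsim |\gamma _{\omega }(u)-\gamma _{\omega }(u^{\ast })|+|\gamma _{\omega ^{\prime }}(u^{\ast })-\gamma _{\omega ^{\prime }}(u^{\prime })|.
\end{equation*}
By Lemma \ref{l:perm}(a), the sequences $\Phi \omega $ and $\Phi \omega ^{\prime }$ agree in the first $m$ places and have the letters $1$ and $2$ in the next place. Also $u^{\ast }$ is a multiple of $\ell _{m+1}(\omega )=\ell _{m+1}(\Phi \omega )$. Hence $\gamma _{\Phi \omega }(u^{\ast })=\gamma _{\Phi \omega ^{\prime }}(u^{\ast })$, and \eqref{goal} follows from \eqref{fibre}.

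\emph{Step 3: $F^{x}\simeq F^{y}$ implies $x\sim y$.} Define the \emph{growth} of a compact set to be the sequence of its covering numbers at the scales $3^{-k}$, taken up to bounded factors. This is a Lipschitz invariant. By \eqref{arc}, every nondegenerate subarc of $\gamma _{\omega }$ has growth $(N_{\omega _{1}}\cdots N_{\omega _{k}})_{k}$.

Over the point $\pi ^{x}\xi =\pi ^{x}\eta $, the set $F^{x}$ contains the arcs $\gamma _{\xi }[0,\frac{1}{3}]$ and $\gamma _{\eta }[\frac{1}{3},\frac{2}{3}]$, which have a common point. Their subarcs have growths $(N_{x_{1}}\cdots N_{x_{k}})_{k}$ and $(3^{k})_{k}$ respectively, and these growths are different. Since $E^{y}$ is totally disconnected, a bi-Lipschitz bijection $F^{x}\rightarrow F^{y}$ sends both arcs into the fibre over a single point $z\in E^{y}$. This fibre is covered by the curves $\gamma _{\omega }$ of the one or two addresses $\omega $ of $z$. So the image of each arc has a nondegenerate subarc that lies in one of these curves. As two different growths occur, $z$ has two addresses, and they have the form $w10^{L}y$ and $w20^{\infty }$. It follows that
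\begin{equation*}
N_{x_{1}}\cdots N_{x_{k}}\asymp N_{y_{1}}\cdots N_{y_{k}}.
\end{equation*}
Thus the numbers of letters $4$ in $x|k$ and $y|k$ differ by a bounded amount, and $x\sim y$.

The sets $F^{x(\varepsilon )}$ therefore form a counting family. Proposition \ref{P:3} completes the proofs of Theorem \ref{T:3} and Corollary \ref{C:1}. \qed

\end{document}
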